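\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheoremstyle{slanted}{}{}{\slshape}{}{\bfseries}{.}{ }
  {\thmnumber{{\mdseries(#2)} }\thmname{#1}}
\newtheoremstyle{upright}{}{}{\upshape}{}{\bfseries}{.}{ }
  {\thmnumber{{\mdseries(#2)} }\thmname{#1}\thmnote{#3}}
\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{upright}
\newtheorem{pg}[thm]{}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\Rhat}{\widehat{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\D}{\mathsf{D}}
\DeclareMathOperator{\HH}{H}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Descent of Koszul extensions via an acyclic ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
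  Christensen and Sather-Wagstaff proved that a homologically finite
  complex over the completion of an excellent local ring descends, once
  it is tensored with a suitable Koszul complex, to a pointed \'etale
  neighborhood of the ring. We give a short proof. An acyclic ideal in
  the Koszul complex shows that the Koszul extension of a free
  resolution is determined by finitely many of its differentials,
  taken modulo a fixed power of an ideal. Artin approximation is then
  needed only for the equation $\partial^2=0$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $R$ is a commutative noetherian local ring, $\m$ is its
maximal ideal, and $\Rhat$ is its completion. How much of a complex over
$\Rhat$ can be recovered from a complex over $R$? The complex itself
need not be extended from $R$. Christensen and Sather-Wagstaff
\cite{CSW} showed that, over good rings, the obstruction disappears when
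one passes to differential graded (DG) modules over a Koszul complex.

\begin{thmA}
  Assume that $R$ is excellent and henselian. Let
  $\ba=a_1,\dots,a_e$ be elements of $\m$ with $R/(\ba)$ complete, and
  let $K$ be the Koszul complex on $\ba$ over $\Rhat$. Given an
  $\Rhat$-complex $N$ with finitely generated total homology, one can
  find a complex $M$ of finitely generated $R$-modules and an isomorphism
  $K\otimes_R M\simeq K\otimes_{\Rhat}N$ in the derived category of DG
  $K$-modules.
\end{thmA}

The full result, \cite[thm.~(3.3)]{CSW}, drops the henselian hypothesis
and descends any finite list of complexes to one pointed \'etale
neighborhood of $R$. We prove it in that form; see
Theorem~(\ref{thm:descent}).

The original argument, the only one known to us, first descends the
Koszul extension of a truncated resolution of $N$ to a minimal semifree
DG module over the Koszul complex of $R$. It then solves simultaneously
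for a differential, a morphism of DG modules, and a contraction of the
mapping cone of that morphism. Finally, it extends the morphism beyond
the truncation.

Here the differential is the only unknown, and no DG module has to be
resolved. Set $\fa=(\ba)$. For large $n$ there is a commutative diagram
of DG algebras
\begin{equation*}
  \tag{$\ast$}
  \begin{gathered}
    \xymatrix{ \Rhat \ar[r] \ar[d] & K \ar[d]^-{\simeq} \\
      \Rhat/\fa^n\Rhat \ar[r] & L, }
  \end{gathered}
\end{equation*}
where $L$ is the quotient of $K$ by an explicit acyclic ideal. Tensoring
a free complex with $L$ forgets everything except its reduction modulo
$\fa^n$. Hence it suffices to approximate finitely many differentials in
a free resolution of $N$, modulo $\fa^n$, by matrices over $R$ whose
consecutive products vanish. The isomorphism in Theorem~A then comes
from canonical maps to a common quotient. Apart from textbook facts, the
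proof uses only the approximation theorem, which \cite{CSW} uses too.

The ingredients have a history. The acyclic ideal comes from Serre's
computation of multiplicities by Koszul homology \cite[IV.A.3]{Se}, and
it is a familiar tool in the study of Poincar\'e series; see
\cite[\S4.1]{Av} and \cite[\S3]{AIM}. Approximating the matrices of a free
complex goes back at least to Peskine and Szpiro \cite[I.6]{PS}. The
degree at which we truncate, and the use of Nakayama's lemma to bound the
homology of the approximating complex, are taken from \cite{CSW}. Our
contribution is to let $(\ast)$ replace the equational description of DG
modules in \cite[\S2]{CSW}. One consequence of Theorem~A, the existence
of a dualizing complex for $R$, was proved earlier by Hinich \cite{Hi}
and has since been reproved by Lyu \cite{Ly}.

Section~\ref{sec:structures} fixes conventions.
Section~\ref{sec:adic} compares Koszul extensions of complexes that are
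adically close, and Section~\ref{sec:descent} deduces the theorem.

\section{Complexes and Koszul algebras}
\label{sec:structures}

Local rings are assumed to be commutative and noetherian. In this
section and the next, $S$ is a local ring, $\ba=a_1,\dots,a_e$ is a list
of elements in its maximal ideal, $\fa$ is the ideal they generate, and
$K$ is the Koszul complex on $\ba$ over $S$. Unadorned tensor products
are over $S$.

\begin{pg}[Complexes]
  \label{complexes}
  Differentials lower degrees. For an $S$-complex $X$ we put
  $\sup X=\sup\{i\mid \HH_i(X)\neq0\}$, and we write $X_{\le m}$ for the
  subcomplex formed by the modules $X_i$ with $i\le m$. We call $X$
  \emph{homologically finite} if $\bigoplus_i\HH_i(X)$ is finitely
  generated.

  A \emph{free complex} will mean a complex $F$ of finite rank free
  modules with $F_i=0$ for $i\ll0$. Tensoring with a free complex
  preserves quasiisomorphisms. Every homologically finite complex $N$
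  receives a quasiisomorphism $F\to N$ from a free complex.
\end{pg}

\begin{pg}[Koszul extensions]
  The exterior product makes $K$ a DG algebra, concentrated in degrees
  $0,\dots,e$. For an $S$-complex $X$, the \emph{Koszul extension}
  $K\otimes X$ is a DG $K$-module through its first factor. The derived
  category $\D(K)$ is obtained by inverting the quasiisomorphisms of DG
  $K$-modules, and $\simeq$ denotes isomorphism there.

  If each module $\HH_i(X)$ is finitely generated, then so is each
  $\HH_i(K\otimes X)$, and
  \begin{gather}
    \label{eq:sup}
    \sup(K\otimes X)\le\sup X+e,\\
    \label{eq:nak}
    \HH_i(K\otimes X)=0 \ \text{ implies }\ \HH_i(X)=0.
  \end{gather}
  For $e=1$ these standard facts follow from Nakayama's lemma and the
  exact sequences
  \[
    \HH_i(X)\xrightarrow{\;a_1\;}\HH_i(X)\longrightarrow
    \HH_i(K\otimes X)\longrightarrow\HH_{i-1}(X).
  \]
  The general case follows by iteration, as $K$ is the tensor product of
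  the Koszul complexes on the individual elements $a_j$.
\end{pg}

\begin{pg}[Truncation]
  \label{truncation}
  Fix an integer $m$. For a DG $K$-module $X$, the graded submodule
  $\partial(X_m)\oplus\bigoplus_{i\ge m}X_i$ is a DG submodule, because
  $K$ vanishes in negative degrees. Denote the quotient by
  \[
    \tau X \;=\; \bigl(\,0\to X_{m-1}/\partial(X_m)\to X_{m-2}\to
    X_{m-3}\to\cdots\bigr).
  \]
  The surjection $X\to\tau X$ is bijective on homology in degrees less
  than $m$. A morphism $X\to Y$ that is bijective in degrees at most $m$
  induces an isomorphism $\tau X\cong\tau Y$.
\end{pg}

\section{Adic determinacy of Koszul extensions}
\label{sec:adic}

The following comparison is the heart of the argument.

\begin{lem}
  \label{lem:compare}
  There is a positive integer $n$, depending only on $S$ and $\ba$, with
  the following property. Let $s$ be an integer, set $m=s+2e+1$, and let
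  $F$ and $G$ be free $S$-complexes with $\sup F\le s$ and $\sup G<m$.
  If there is an isomorphism of complexes
  \[
    F_{\le m}/\fa^nF_{\le m}\;\cong\;G_{\le m}/\fa^nG_{\le m},
  \]
  then $K\otimes F\simeq K\otimes G$ in $\D(K)$.
\end{lem}

The integer $n$ is supplied by Serre's construction, which we recall with
its proof.

\begin{pg}[An acyclic ideal in $K$]
  \label{serre}
  For $n>e$ consider the subcomplex
  \[
    J\;=\;\bigl(\,0\to\fa^{n-e}K_e\to\cdots\to\fa^{n-1}K_1\to
    \fa^nK_0\to0\,\bigr)
  \]
  of $K$. It contains $\fa^nK$. It is an ideal, since
  $K_hJ_i\subseteq\fa^{n-i}K_{h+i}\subseteq J_{h+i}$.

  For large $n$ the complex $J$ is exact. Indeed, let
  $T=S[a_1t,\dots,a_et]=\bigoplus_{j\ge0}\fa^jt^j$ be the Rees algebra,
  and form the Koszul complex on $a_1t,\dots,a_et$ over $T$. Give $t$ and
  the exterior generators weight $1$, so that the differential preserves
  weights. Setting $t=1$ identifies the component of weight $n$ with
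  $J$. The homology of this Koszul complex is finitely generated over
  $T$ and annihilated by $a_1t,\dots,a_et$. It is therefore finitely
  generated over $S$, and so it is nonzero in only finitely many weights.

  Fix an $n$ for which $J$ is exact and put $L=K/J$. Then
  \begin{equation}
    \label{eq:L}
    K\to L \ \text{ is a quasiisomorphism of DG algebras, and }\
    \fa^nL=0.
  \end{equation}
\end{pg}

\begin{proof}[\bf Proof of Lemma~(\ref{lem:compare})]
  Take $n$ and $L$ from (\ref{serre}). The inclusion
  $L\otimes F_{\le m}\to L\otimes F$ is bijective in degrees at most $m$,
  and $\fa^nL=0$. By (\ref{truncation}) there are thus isomorphisms of DG
  $K$-modules
  \[
    \tau(L\otimes F)\;\cong\;\tau(L\otimes F_{\le m})\;\cong\;
    \tau\bigl(L\otimes(F_{\le m}/\fa^nF_{\le m})\bigr).
  \]
  The same holds for $G$, so the hypothesis identifies $\tau(L\otimes F)$
  with $\tau(L\otimes G)$. Call this DG module $W$, and consider the
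  canonical morphisms of DG $K$-modules
  \[
    K\otimes F\longrightarrow L\otimes F\longrightarrow W
    \longleftarrow L\otimes G\longleftarrow K\otimes G.
  \]
  The outer two are quasiisomorphisms, by \eqref{eq:L} and freeness of
  $F$ and $G$. The inner two are bijective on homology in degrees less
  than $m$, and $W$ vanishes in degrees $m$ and higher. Hence all four are
  quasiisomorphisms once we know that $\sup(K\otimes F)$ and
  $\sup(K\otimes G)$ are less than $m$.

  By \eqref{eq:sup} one has $\sup(K\otimes F)\le s+e<m$. For $s+e<i<m$
  it follows that $\HH_i(K\otimes G)\cong\HH_i(K\otimes F)=0$, whence
  $\HH_i(G)=0$ by \eqref{eq:nak}. As $\sup G<m$, this gives
  $\sup G\le s+e$. Now \eqref{eq:sup} yields
  $\sup(K\otimes G)\le s+2e<m$.
\end{proof}

\section{Descent from the completion}
\label{sec:descent}

\begin{pg}[\'Etale neighborhoods]
  \label{etale}
  A \emph{pointed \'etale neighborhood} of $R$ is the localization of an
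  \'etale $R$-algebra at a prime that lies over $\m$ and has residue
  field $R/\m$. The henselization $R^h$ is the filtered colimit of these
  rings, and $R^h=R$ if $R$ is henselian. If $Q$ is $R^h$ or a pointed
  \'etale neighborhood, then $Q$ is a local ring with completion $\Rhat$.
  In particular, $R\to\Rhat$ factors through a faithfully flat map
  $Q\to\Rhat$. See \cite[\S18.6]{EGA} or \cite{Ra}.
\end{pg}

\begin{pg}[The approximation theorem]
  \label{approx}
  A finite system of polynomial equations over an excellent henselian
  local ring has a solution in that ring whenever it has one in the
  completion. This is Popescu's extension \cite[thm.~(1.3)]{Po} of
  Artin's theorem; see also \cite[thm.~11.3]{Sp}. If $R$ is excellent,
  then so is $R^h$, by \cite[cor.~(18.7.6)]{EGA}. Thus a finite system
  over $R$ that is solvable in $\Rhat$ is solvable in $R^h$. By the
  colimit description of $R^h$, it is then solvable in some pointed
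  \'etale neighborhood.
\end{pg}

Theorem~A is the henselian case of part (a) below.

\begin{thm}
  \label{thm:descent}
  Let $R$ be an excellent local ring, let $\ba=a_1,\dots,a_e$ be elements
  of $\m$ such that $R/(\ba)$ is complete, and let $K$ be the Koszul
  complex on $\ba$ over $\Rhat$.
  \begin{enumerate}
  \item[\upshape(a)] If $N$ is a homologically finite $\Rhat$-complex,
    then $K\otimes_{\Rhat}N\simeq K\otimes_{R^h}M$ in $\D(K)$ for some
    homologically finite free $R^h$-complex $M$.
  \item[\upshape(b)] If $N^{(1)},\dots,N^{(t)}$ are homologically finite
    $\Rhat$-complexes, then over a single pointed \'etale neighborhood
    $R'$ of $R$ there are homologically finite free complexes
    $M^{(1)},\dots,M^{(t)}$ with
    $K\otimes_{\Rhat}N^{(i)}\simeq K\otimes_{R'}M^{(i)}$ in $\D(K)$ for
    every $i$.
  \end{enumerate}
\end{thm}

\begin{proof}[\bf Proof]
  Let $n$ be the integer that Lemma~(\ref{lem:compare}) provides for
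  $S=\Rhat$. Put $\fa=(\ba)\subseteq R$ and choose generators
  $b_1,\dots,b_r$ of $\fa^n$. Completeness of $R/\fa$ gives
  $\Rhat=R+\fa\Rhat$, and substituting this equality into itself
  repeatedly gives $\Rhat=R+\fa^n\Rhat$.

  Let $N$ be a homologically finite $\Rhat$-complex. Choose a
  quasiisomorphism $F\to N$ from a free complex and an integer
  $s\ge\sup N$, and set $m=s+2e+1$. After a choice of bases, the
  differentials of $F$ in degrees $i\le m$ can be written
  \[
    \partial_i^F=C_i+\textstyle\sum_{j=1}^r b_jY_{ij},
  \]
  with matrices $C_i$ over $R$ and $Y_{ij}$ over $\Rhat$. Replace the
  $Y_{ij}$ by matrices $X_{ij}$ of indeterminates and put
  $D_i(X)=C_i+\sum_j b_jX_{ij}$. Then
  \begin{equation}
    \label{eq:system}
    D_{i-1}(X)\,D_i(X)=0\qquad\text{for } i\le m
  \end{equation}
  is a finite system of polynomial equations over $R$, and $X=Y$ is a
  solution in $\Rhat$.

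  Suppose that \eqref{eq:system} has a solution $Z$ in $Q$, where $Q$ is
  $R^h$ or a pointed \'etale neighborhood. The matrices $D_i(Z)$ define
  a free $Q$-complex in degrees at most $m$. Splice it with a resolution
  of $\operatorname{Ker}D_m(Z)$ by finite rank free $Q$-modules. The
  result is a free $Q$-complex $M$ with $\sup M<m$; in particular, $M$
  is homologically finite. The free $\Rhat$-complex $G=\Rhat\otimes_QM$
  has $\sup G<m$ by flatness, and
  \[
    \partial_i^G\equiv C_i\equiv\partial_i^F \pmod{\fa^n\Rhat}
    \qquad\text{for } i\le m.
  \]
  Lemma~(\ref{lem:compare}) now yields the middle isomorphism in
  \[
    K\otimes_QM\;\cong\;K\otimes_{\Rhat}G\;\simeq\;K\otimes_{\Rhat}F
    \;\simeq\;K\otimes_{\Rhat}N.
  \]

  By (\ref{approx}) the system \eqref{eq:system} has a solution in
  $Q=R^h$, which proves (a). For (b), apply (\ref{approx}) to the union
  of the systems attached to $N^{(1)},\dots,N^{(t)}$, written in disjoint
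  sets of indeterminates, to solve them all in one pointed \'etale
  neighborhood $Q=R'$.
\end{proof}

We close with a refinement that is not needed for the theorem. In
\cite{CSW}, modules are shown to descend to modules under additional
hypotheses on $\ba$ or $N$. The construction above gives this in general.

\begin{rmk}
  Let $U\to V\to W$ be an exact sequence of finitely generated modules
  over a local ring. By a theorem of Eisenbud \cite{Ei}, every complex
  $U\to V\to W$ whose maps agree with the given ones modulo a
  sufficiently high power of the maximal ideal is also exact. The
  integer $n$ in the last proof may be increased at will. Applying
  Eisenbud's theorem to the finitely many exact sequences
  $F_{i+1}\to F_i\to F_{i-1}$ with $s<i<m$, we may therefore arrange that
  $\sup G\le s$. Faithful flatness then gives $\sup M\le s$.

  If $N$ is a finitely generated module, take $s=0$ and $F_i=0$ for
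  $i<0$. Then $M$ is a free resolution of the finitely generated
  $Q$-module $\HH_0(M)$. Since $K$ is a bounded complex of flat
  $Q$-modules, one gets $K\otimes_Q\HH_0(M)\simeq K\otimes_{\Rhat}N$ in
  $\D(K)$.
\end{rmk}

\end{document}
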